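\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Fg}{{\mathfrak g}}
\newcommand{\Fh}{{\mathfrak h}}
\newcommand{\Fs}{{\mathfrak s}}
\newcommand{\Fz}{{\mathfrak z}}
\newcommand{\RU}{{\mathrm U}}
\newcommand{\GU}{{\mathrm{GU}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\GSp}{{\mathrm{GSp}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\SD}{{\mathrm{SD}}}
\newcommand{\der}{{\mathrm{der}}}
\newcommand{\el}{{\mathrm{ell}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
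\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The epsilon dichotomy for the unitary Ginzburg--Rallis models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplicity of every member of every generic Vogan $L$-packet for the Ginzburg--Rallis models of the $p$-adic groups $\GU_6$ and $\RU_6$. For $\GU_6$ each packet has exactly one distinguished member, given by an explicit character of the component group. The inner form carrying it is determined by the Langlands--Shahidi root number of the exterior cube. This includes the stable discrete packets. We also construct the stable $L$-packets of $\GU_{2n}$, whose existence was a hypothesis in the work of Wan and Zhang. The main tool is a local trace formula for the Rankin--Selberg integral of the exterior cube $L$-function.
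\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Main results}
Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary. Let $E/F$ be a quadratic field extension, with quadratic character $\eta$ and norm one group $E^1$. Fix nontrivial additive characters $\psi$ of $F$ and $\psi_E$ of $E/F$. We write $\RU_{2n}^\pm\subset\GU_{2n}^\pm$ for the isometry and similitude groups of the two Hermitian spaces of dimension $2n$, the sign $+$ marking the quasi-split ones. The similitude character is $\lambda$, and $\eta_\lambda=\eta\circ\lambda$.

Let $V_0$ be a Hermitian plane. Let $V=V_1\oplus V_0\oplus V_{-1}$ consist of three copies of it, where $V_1$ and $V_{-1}$ are isotropic, in duality, and orthogonal to $V_0$. Then $\GU(V)$ is $G^+=\GU_6^+$ if $V_0$ is split and $G^-=\GU_6^-$ otherwise. Let $U$ be the unipotent radical of the stabilizer of $V_1$, embed $H_0=\GU(V_0)$ diagonally, and put $H=H_0\ltimes U$. Fix a character $\chi$ of $E^1$, and define a character $\omega\otimes\xi$ of $H$ by
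$$\omega(h)=\chi(\det h/\lambda(h)),\qquad \xi(u)=\psi(\tr_{E/F}\tr u_{10}),$$
where $h\in\GU(V_0)$ and $u_{10}$ is the block of $u$ that maps $V_0$ to $V_1$. Up to twisting by a character of $\lambda$, these are all the characters considered by Wan and Zhang \cite{WZ1}. The center $Z=E^\times$ acts through $\zeta(z)=\chi(z/\bar z)$. For a representation $\pi$ of $G^\pm$ with central character $\zeta$, put
$$m(\pi)=\dim\Hom_H(\pi,\omega\otimes\xi).$$
For a representation of $\RU_6^\pm$, define $m(\pi)$ in the same way using $H\cap\RU_6^\pm$.

Wan and Zhang proved that the multiplicities add up to $2$ over a tempered Vogan packet of $\RU_6$. Assuming that $\GU_{2n}$ has stable $L$-packets \cite[Conjecture 2.5]{WZ1}, they proved that the multiplicities add up to $1$ over a tempered Vogan packet of $\GU_6$. We prove that assumption (Theorem \ref{packets}), extend both results to generic packets, and compute each term of the two sums.

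Let $\phi$ be a generic $L$-parameter of $\RU_6$ with $\det\phi=\zeta^2$, viewed as a conjugate-symplectic representation of the Weil--Deligne group of $E$. Let $A_\phi$ be its component group and $A_\phi^+$ the kernel of $\det\colon A_\phi\to\{\pm1\}$. The Vogan packet of $\phi$ is $\{\pi(\phi,\vartheta):\vartheta\in\widehat{A_\phi}\}$. Let $\Pi$ be a Vogan packet of $\GU_6$ with parameter $\phi$ and central character $\zeta$ (Section \ref{sec:packets}). Its members are indexed by the characters of $A_\phi^+$. Let $\epsilon(\Pi)\in\{\pm1\}$ be the Langlands--Shahidi root number of its generic member for the exterior cube (Sections \ref{sec:gamma} and \ref{sec:packets}).

Every class in $A_\phi^+$ is represented by an element $\iota$ with $\iota^2=1$. Write $\phi_\iota^\pm$ for its eigenspaces. When $\dim\phi_\iota^-=4$, put
$$\kappa(\iota)=\epsilon(\half,\phi_\iota^-\otimes\det\phi_\iota^+\otimes\zeta^{-1},\psi_E).$$
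The $(-1)$-eigenspace of $\iota$ in the exterior cube is induced from the representation appearing here. Define
\begin{equation}\label{char}
\vartheta_\Pi(\iota)=\begin{cases}
1&\iota=1,\\
\eta(-1)\epsilon(\Pi)\kappa(-\iota)&\dim\phi_\iota^-=2,\\
\kappa(\iota)&\dim\phi_\iota^-=4,\\
\eta(-1)\epsilon(\Pi)&\iota=-1.
\end{cases}
\end{equation}

\begin{thm}\label{main GU}
For every generic Vogan packet $\Pi$ of $\GU_6$ with central character $\zeta$, formula \eqref{char} defines a character of $A_\phi^+$. The member of $\Pi$ indexed by $\vartheta_\Pi$ has multiplicity $1$, and all other members have multiplicity $0$. In particular, the distinguished member is a representation of the quasi-split group if and only if $\eta(-1)\epsilon(\Pi)=1$.
\end{thm}

\begin{thm}\label{main U}
Let $\phi$ and $\Pi$ be as above, and put $\Pi_1=\Pi$ and $\Pi_2=\Pi\otimes\eta_\lambda$. For every character $\vartheta$ of $A_\phi$,
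$$m(\pi(\phi,\vartheta))=\frac{\#\{i\in\{1,2\}:\vartheta|_{A_\phi^+}=\vartheta_{\Pi_i}\}}{[A_\phi:A_\phi^+]}.$$
\end{thm}

The main step is the following identity, in which packets play no role.

\begin{thm}\label{stable}
Let $\sum a_\pi\theta_\pi$ be a stable finite linear combination of irreducible tempered characters of $G^+$ with central character $\zeta$. Then
$$\sum_\pi a_\pi m(\pi)=\sum_{\pi\ \mathrm{generic}}a_\pi\,\frac{1+\eta(-1)\epsilon(\pi)}2 .$$
\end{thm}

\begin{rmk}
The extension to generic packets was predicted in \cite[Remark 1.4]{WZ1}. The description of the distinguished member by root numbers is the epsilon dichotomy conjecture of Wan and Zhang \cite{WZ2}; see \cite{WZ3} for $\RU_6$. In \cite{WZ2} they proved it for tempered packets of $\GU_6$, except for the discrete packets with a single member on $G^+$. That proof assumes the local Langlands conjecture for $\GU_6$ and a dichotomy conjecture for a model of $\GU_4\times\GU_2$. We use neither assumption. Ge, Mukherjee and Zhai \cite{GMZ} recently proved that $m(\pi)\le1$ for all irreducible representations of $G^\pm$. We use their theorem once, in the appendix.
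\end{rmk}

\begin{rmk}
The conjecture in \cite{WZ2} is phrased with Artin root numbers. In our theorems $\kappa$ is an Artin root number, but $\epsilon(\Pi)$ is a Langlands--Shahidi root number. When $\phi$ is not discrete, Lemma \ref{eps induced} expresses $\epsilon(\Pi)$ through Artin root numbers. For discrete $\phi$ we do not prove the expected equality between the two kinds of exterior cube root numbers. Throughout, we rely on the endoscopic classifications in \cite{Mok,KMSW,Xu2}.
\end{rmk}

\subsection{Remarks on the proofs}
The multiplicity formula of \cite{WZ1} expresses $m(\pi)$ through the regular germs of $\theta_\pi$ at singular elements. We show that a linear form on stable characters with this kind of behavior is determined by its values on induced characters (Proposition \ref{criterion}). For induced characters, Theorem \ref{stable} follows from known branching laws. So the problem is to show that the root number has the same behavior.

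For this we use the Rankin--Selberg integral of Ginzburg--Rallis \cite{GR} and Zhang \cite{Zh}, which pairs $\pi$ with a degenerate principal series $I(s)$ of $\GSp_6$. The representation of $G^+$ unitarily induced from $I(0)$ is the Whittaker $L^2$-space, and a self-intertwining operator $M$ of $I(0)$ acts on it by the root number. We prove a trace formula twisted by $M$. The twisted character of $I(0)$ is an endoscopic transfer, so the regular elliptic terms cancel for stable test functions. A homogeneity estimate controls the singular terms, and we never have to compute them.

Several of the ideas come from earlier work. Gan \cite{Gan} used this intertwining operator to prove the dichotomy for trilinear forms. Waldspurger \cite{Wa} expressed a root number in terms of characters, and Wan and Zhang \cite{WZ2} proposed to attack their conjecture through models related to Rankin--Selberg integrals. The $L^2$ interpretation of unfolding is due to Sakellaridis and Venkatesh \cite{SV}. Our spectral expansion and our use of homogeneity are modeled on work of Beuzart-Plessis \cite{B1,B4}. The passage to generic packets follows the strategy of M{\oe}glin and Waldspurger \cite{MW}. The construction of packets combines the global approach of Xu \cite{Xu2} with a trace formula without endoscopy, as in Kottwitz \cite{Ko2}.

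\subsection{Organization of the paper}
Section \ref{sec:prelim} collects known results, and Section \ref{sec:packets} constructs the packets. Section \ref{sec:criterion} proves the vanishing criterion. Section \ref{sec:RS} studies the Rankin--Selberg model. In Section \ref{sec:TF} we state the trace formula and study its geometric side. The main theorems are deduced in Section \ref{sec:proofs}, and the spectral side is proved in Section \ref{sec:spectral}. The appendix contains the orbit computation needed for non-tempered packets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify groups over $F$ with their groups of $F$-points, and $q$ is the order of the residue field. Induction $\Ind$ and compact induction $\ind$ are normalized. We follow \cite{B1} for quasi-characters, the functions $\hat j(\mathcal O,\cdot)$, the Weyl discriminant $D^G$, the Harish-Chandra function $\Xi$, the log-norm $\sigma$, and the quasi-character $\theta_f$ of a strongly cuspidal function $f$.

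For a quasi-character $\theta$ and a semisimple element $t$, let $c_\theta(t)$ be the average of the regular germs at $t$. Let $\theta^\sharp(t)$ be the upper limit of $D^G(x)^{1/2}|\theta(x)|$ as the stable class of the regular element $x$ tends to that of $t$. By \cite[Proposition 4.5.1]{B1}, $\theta^\sharp$ is locally bounded and
\begin{equation}\label{sharp}
D^G(t)^{1/2}|c_\theta(t)|\le\theta^\sharp(t).
\end{equation}

\subsection{Representations of $\RU_{2n}$ and $\GU_{2n}$}\label{sec:U}
We use the local Langlands correspondence for $\RU_{2n}^\pm$, its compatibility with induction, and its endoscopic character identities \cite{Mok,KMSW}. The representation $\pi(\phi,\vartheta)$ lives on $\RU_{2n}^\pm$ according as $\vartheta(-1)=\pm1$. For tempered $\phi$, let $\Theta^\pm_\phi$ be the sum of the characters in the packet $\Pi_\phi^\pm$ of $\RU_{2n}^\pm$. These sums are stable, and $\Theta_\phi^-=-\Theta_\phi^+$ on corresponding regular classes. The $\Theta_\phi^+$ span the stable tempered virtual characters of $\RU^+_{2n}$. If $\phi$ is generic, the standard modules of all members of its Vogan packet are irreducible \cite[Proposition 9.1]{GI}.

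Conjugation by a similitude $g$ with $\eta_\lambda(g)=-1$ multiplies $\vartheta$ by $\det$, and so does a change of Whittaker datum. Hence an irreducible representation $\pi$ of $\GU_{2n}^\pm$ restricts to the sum of those $\pi(\phi,\vartheta)$ for which $\vartheta$ extends a certain character $\vartheta_\pi$ of $A_\phi^+$. The pair $(\phi,\vartheta_\pi)$ determines $\pi$ up to twisting by a character of $\lambda$. Moreover $\pi\simeq\pi\otimes\eta_\lambda$ if and only if $A_\phi^+\ne A_\phi$. See \cite[Sections 3 and 6]{Xu1}.

\subsection{The exterior cube root number}\label{sec:gamma}
Let $\rho$ be the representation $(g,a)\mapsto a\wedge^3g$ of the dual group $\GL_6(\BC)\times\BC^\times$ of $G^+$. Extend it to the $L$-group so that the Galois group fixes a highest weight vector. The group $\{g\in G^+:\det g=\lambda(g)^3\}$ is a Levi subgroup of the simply connected quasi-split group of type ${}^2E_6$. The Langlands--Shahidi method for this pair gives a factor $\gamma(s,\pi)=\gamma(s,\pi,\rho,\psi)$ for every irreducible generic $\pi$. It also gives factors $\gamma(s,\tau,\varrho,\psi)$ for generic representations $\tau$ of Levi subgroups $L$ and subrepresentations $\varrho$ of $\rho|_{{}^LL}$.

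By \cite[Theorem 3.5 and Section 7]{Sh}, these factors are rational in $q^{-s}$ and multiplicative under induction. They are Artin factors for principal series and at Archimedean places, and they satisfy the global functional equation. For tempered $\tau$ they have absolute value $1$ on the line $\mathrm{Re}\,s=\half$. We also have
\begin{equation}\label{hyp}
\gamma(s,\tau,\varrho,\psi)\gamma(1-s,\tau,\varrho^\vee,\psi)=(\det\varrho)_\tau(-1),
\end{equation}
where $(\det\varrho)_\tau$ is the character of $F^\times$ attached to $\det\varrho$ and the central character of $\tau$. To see this, globalize the cuspidal support of $\tau$ with principal series at all other finite places \cite[Proposition 5.1]{Sh}, and apply the functional equation twice.

Our central characters are trivial on $F^\times$, and on the $L$-group of $G^+/F^\times$ the representation $\rho$ is symplectic. So for tempered generic $\pi$ the root number
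$$\epsilon(\pi)=\gamma(\half,\pi)$$
is a sign, independent of $\psi$.

\subsection{The multiplicity formula and the reduced models}\label{sec:WZ}
We recall the results of \cite[Sections 4 and 5]{WZ1}. They are unconditional by Theorem \ref{packets}, whose proof does not use them. For tempered $\pi$,
\begin{equation}\label{mgeom}
m(\pi)=c_{\theta_\pi}(1)+\sum_T|W(H_0,T)|^{-1}\int_{T/Z}D^H(t)c_{\theta_\pi}(t)\omega(t)^{-1}dt .
\end{equation}
Here $T$ runs over the classes of elliptic maximal tori of $H_0$, and $T/Z$ has volume $1$. The analogous formula holds for $\RU_6^\pm$, with first term $2c_{\theta_\pi}(1)$. Let $\beta$ be a root of $T$ in $H_0$. Then $D^H(t)=|\beta(t)-1|^8$ and $D^G(t)^{1/2}=|\beta(t)-1|^9$. By \eqref{sharp}, for every tempered virtual character $\Theta$ of any of these groups,
\begin{equation}\label{mbound}
|m(\Theta)|\ll\Theta^\sharp(1)+\sum_T\int_{T/Z}\Theta^\sharp(t)\,|\beta(t)-1|^{-1}dt ,
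\end{equation}
where the right side may be infinite. Since $H/Z(H\cap\RU_6)$ has order two, we have for all $\pi$
\begin{equation}\label{res}
m(\pi|_{\RU_6})=m(\pi)+m(\pi\otimes\eta_\lambda).
\end{equation}

Let $Q_k$ be the stabilizer of an isotropic subspace of dimension $k$, with Levi factor $L_k=\GL_k(E)\times\GU_{6-2k}$. For a representation $\tau$ of $L_k$, let $m(\tau)$ be the multiplicity contributed to $\Ind_{Q_k}\tau$ by the open $H$-orbit. If $\tau$ is tempered, then $m(\Ind_{Q_k}\tau)=m(\tau)$. For irreducible $\tau=\tau_1\boxtimes\tau_2$, the number $m(\tau)$ is described as follows.

\begin{enumerate}
\item[(R1)] For $k=1$, it is the Bessel multiplicity of the representation $\tau_2|_{\RU_4}\boxtimes(\tau_1|_{E^1}\chi^{-1})$ of $\RU_4\times\RU_1$. The second factor has parameter $\mu(z)=\tau_1(z/\bar z)\zeta(z)^{-1}$. Let $\phi_4$ be a tempered parameter of $\RU_4$. By the Gan--Gross--Prasad conjecture \cite{GGP}, proved in \cite{B2,B3}, the Bessel multiplicities add up to $1$ over its Vogan packet. The character of the distinguished member is $\iota\mapsto\epsilon(\half,(\phi_4)_\iota^-\otimes\mu,\psi_E)$ on $A_{\phi_4}^+$.
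\item[(R2)] For $k=2$, it is $\dim\Hom_{H_0}(\tau_1\otimes\tau_2,\omega)$. Write $H_0=E^\times B^\times$ with $B$ a quaternion algebra over $F$. Then $m(\tau)$ is the dimension of the space of $B^\times$-invariant forms on $\tau_1\otimes\tau_2$. Suppose that $\tau_1$ is generic and $\tau_2$ is essentially tempered. By \cite{Pr,PSP} we have $m(\tau)\le1$, with equality if and only if $\eta(-1)\epsilon(\half,\mathrm{As}(\tau_1)\otimes\tau_2|_{B^\times})$ is the Hasse sign of $B$.
\item[(R3)] For $k=3$, which occurs only for $G^+$, it is $1$ whenever $\tau$ is tempered.
\end{enumerate}

\section{The $L$-packets of $\GU_{2n}$}\label{sec:packets}

\begin{defn}
Let $\phi$ be a tempered parameter of $\RU_{2n}$. A \emph{Vogan packet} of $\GU_{2n}$ with parameter $\phi$ is a set $\Pi=\Pi^+\sqcup\Pi^-$ of irreducible representations of $\GU_{2n}^\pm$, with a common unitary central character, such that the sums $\Theta^\pm=\sum_{\pi\in\Pi^\pm}\theta_\pi$ satisfy:
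\begin{enumerate}
\item $\Theta^\pm$ restricts to $\Theta_\phi^\pm$ on $\RU^\pm_{2n}$;
\item $\Theta^\pm$ is stable, and $\Theta^-=-\Theta^+$ on corresponding regular classes.
\end{enumerate}
\end{defn}

By (1), the map $\pi\mapsto\vartheta_\pi$ is a bijection from $\Pi$ to the characters of $A_\phi^+$, and $\Pi^+$ has exactly one generic member. Two twists of $\Pi$ by characters of $\lambda$ are equal or disjoint. Choosing one packet for each $\phi$ and taking all its unitary twists, we see that the next theorem implies \cite[Conjecture 2.5]{WZ1}. The proof in \cite{WZ1} that $\sum_{\pi\in\Pi}m(\pi)=1$ applies to any set satisfying (1) and (2), and so do all our results.

\begin{thm}\label{packets}
Every tempered parameter $\phi$ of $\RU_{2n}$ is the parameter of a Vogan packet of $\GU_{2n}$.
\end{thm}

\begin{proof}
Parabolic induction reduces us to discrete $\phi$. If $A_\phi^+\ne A_\phi$, take all representations above $\Pi_\phi^\pm$ with a fixed unitary central character. Their characters are supported on $Z\RU_{2n}^\pm$, so (2) follows from Section \ref{sec:U}. Assume now that $A_\phi^+=A_\phi$.

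Choose a CM extension $\dot E/\dot F$ that is $E/F$ at a place $v_0$. Choose two split finite places $v_1,v_2$ and another nonsplit finite place $v_3$. Let $\dot G\supset\dot G_1$ be the quasi-split similitude and unitary groups in $2n$ variables. By \cite{Shin}, there is a cuspidal representation of $\dot G_1(\BA)$ that lies in $\Pi_\phi^+$ at $v_0$, is supercuspidal at $v_1,v_2$, and is the Steinberg representation at $v_3$. Let $\dot\pi$ be a unitary cuspidal representation of $\dot G(\BA)$ whose restriction contains it. We fix the central character to be that of $\dot\pi$. Let $\dot G'$ be the inner form that is $\GU^-_{2n}$ at $v_0$, is given by a division algebra of invariant $1/2n$ at $v_1$, and is quasi-split elsewhere. Put
$$\Theta_0^\pm=\sum_\pi a^\pm(\pi)\theta_\pi .$$
Here $a^+(\pi)$ is the cuspidal multiplicity of $\pi\otimes\dot\pi^{v_0}$. The number $a^-(\pi)$ is defined likewise for $\dot G'$, with $\dot\pi_{v_1}$ replaced by its Jacquet--Langlands transfer.

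\textbf{Step 1: the pair $\Theta_0^\pm$ satisfies (2).}
Take test functions $f$ on $\dot G(\BA)$ and $f'$ on $\dot G'(\BA)$ that agree away from $v_0,v_1$. Let $f_{v_1},f_{v_2}$ be matrix coefficients that isolate $\dot\pi_{v_1},\dot\pi_{v_2}$ with trace $1$. Let $-f'_{v_1}$ do the same for the Jacquet--Langlands transfer, so that $f_{v_1}$ and $f'_{v_1}$ have matching regular orbital integrals. Let $f_{v_0},f'_{v_0}$ have matching regular stable orbital integrals.

The simple trace formula applies, and only semisimple classes that are elliptic at $v_2$ contribute. For such a class, Kottwitz's group $\mathfrak K$ embeds into its local analogue at $v_2$. The latter is trivial because $\dot G_{v_2}=\GL_{2n}\times\GL_1$. By \cite{Ko1}, the two geometric sides are therefore the same sum of stable orbital integrals. Linear independence of characters gives $\Theta_0^+(f_{v_0})=-\Theta_0^-(f'_{v_0})$. Since either function may be zero, this gives stability as well.

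\textbf{Step 2: the quasi-split group.}
The global parameter of $\dot\pi|_{\dot G_1}$ is a cuspidal representation of $\GL_{2n}(\BA_{\dot E})$, because it is supercuspidal above $v_1$. By \cite[Theorem 2.5.2]{Mok}, the corresponding part of the spectrum of $\dot G_1$ is multiplicity free, and every $\pi$ with $a^+(\pi)>0$ lies above $\Pi_\phi^+$.

We claim that $a^+(\pi)$ and $a^+(\pi\otimes\eta_\lambda)$ are not both positive. The group $\mathcal G=\dot G(\dot F)Z(\BA)\dot G_1(\BA)$ has index two in $\dot G(\BA)$, and the cuspidal spectrum of $\dot G$ is induced from the action of $\mathcal G$ on that of $\dot G_1$. Suppose that $\pi\otimes\dot\pi^{v_0}$ and $(\pi\otimes\eta_\lambda)\otimes\dot\pi^{v_0}$ are both cuspidal. Their restrictions to $\dot G_1(\BA)$ have the same constituents. These form a single $\mathcal G$-orbit, since $\dot\pi_{v_3}$ stays irreducible on the unitary group and $\dot G(\BA)=\mathcal G\,\dot G_{v_3}$. By multiplicity one, both representations come from the same irreducible representation of $\mathcal G$. So they are isomorphic or differ by the global character $\eta_\lambda$. The first possibility fails at $v_0$ and the second at $v_3$. This proves the claim.

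The restriction of $\Theta_0^+$ to $\RU_{2n}^+$ is stable, hence equal to $c\,\Theta_\phi^+$ with $c>0$. By the claim, $c^{-1}\Theta_0^+$ is a sum of one extension of each member of $\Pi_\phi^+$.

\textbf{Step 3: the inner form.}
By Step 1, $\Theta_0^-$ restricts to $c\,\Theta_\phi^-$. As $a^-\ge0$, it involves only the $|\Pi_\phi^-|$ pairs $\{\pi,\pi\otimes\eta_\lambda\}$ above $\Pi_\phi^-$, and $a^-(\pi)+a^-(\pi\otimes\eta_\lambda)=c$ for each pair. A regular elliptic stable class contains the same number of conjugacy classes in the two inner forms. Hence $\Theta_0^+$ and $\Theta_0^-$ have the same elliptic norm, and the orthogonality relations give
$$\sum_\pi a^-(\pi)^2=c^2|\Pi_\phi^+|=c^2|\Pi_\phi^-|.$$
So in each pair one coefficient is $c$ and the other is $0$. Thus $c^{-1}\Theta_0^\pm$ define a packet.
\end{proof}

Let $\phi$ be a generic parameter. A Vogan packet $\Pi$ with parameter $\phi$ is a set of standard modules $\Ind_Q(\tau\otimes\delta)$ lying above those of $\phi$. Here $\tau$ runs over a tempered Vogan packet of a Levi subgroup, and $\delta$ is a fixed positive unramified character in the open chamber of $Q$, trivial on $Z$. These modules are irreducible, because their restrictions to $\RU_{2n}$ are sums of distinct conjugate irreducible standard modules. The constituents of the $\Ind_Q\tau$ form a tempered Vogan packet $\Pi^t$. For $n=3$ we let $\epsilon(\Pi)$ be the root number of the generic member of $\Pi^t$, in accordance with the usual definition through the Langlands classification.

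\section{A vanishing criterion for stable characters}\label{sec:criterion}

In this section $(G,Z)$ is either $(G^+,E^\times)$, or $(\RU_4^+\times\RU_2^+,E^1)$ with $E^1$ embedded diagonally. In both cases the derived group is simply connected. A stable function is thus a function on the set $\CA$ of $F$-points of the adjoint quotient. Let $\SD$ be the space of stable tempered virtual characters on which $Z$ acts by $\zeta$. Let $\SD_\el$ be the subspace of elliptic ones, and let $\SD_{\mathrm{ind}}$ be spanned by those induced from stable tempered virtual characters of proper Levi subgroups. Arthur \cite[Theorem 6.1]{Ar} proved that an elliptic virtual character which is stable on the elliptic set is stable. It follows that $\SD=\SD_\el\oplus\SD_{\mathrm{ind}}$.

\subsection{Stable quasi-characters}
Let $\CQ$ be the space of stable quasi-characters of the form $\theta_f$, with $f\in C_c^\infty(G)$ strongly cuspidal. It is a module over the locally constant functions on $\CA$. For $\theta\in\CQ$ put $\theta^\zeta(g)=\int_Z\theta(zg)\zeta(z)^{-1}dz$. The spectral expansion \cite[Proposition 5.6.1]{B1}, applied to $G$ modulo its split center, gives
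\begin{equation}\label{expansion}
\theta^\zeta=\theta_\el+\sum_j\int\Ind_{L_j}^G(\Theta_{j,\delta}\otimes\delta)\,d\delta .
\end{equation}
Here $\theta_\el$ is an elliptic virtual character, the sum is finite, and the $L_j$ are proper Levi subgroups. The variable $\delta$ runs over the unitary unramified characters of $L_j/Z$, and $\Theta_{j,\delta}$ lies in a fixed finite-dimensional space of elliptic virtual characters.

We may take all terms to be stable. Indeed, collect the terms belonging to one class of Levi subgroups $L$ into a function $\theta_L$ on $L$ that is invariant under the normalizer of $L$. On the $G$-regular elliptic elements of $L$, only $L$ and larger Levi subgroups contribute to \eqref{expansion}. By descending induction, $\theta_L$ is stable on these elements. So are its Fourier coefficients along the split center of $L$, and Arthur's theorem applies to them. Now put
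$$[\theta]=\theta_\el+\sum_j\int\Ind_{L_j}^G\Theta_{j,\delta}\,d\delta\ \in\ \theta_\el+\SD_{\mathrm{ind}} .$$
Then $[\theta]=\theta^\zeta$ on the elements that are compact modulo $Z$. The choice of base points in \eqref{expansion} will not matter.

\subsection{Local structure}\label{sec:local}
Call a point of $\CA$ elliptic if it comes from an element $t$ of an elliptic maximal torus. These points form a closed set that is compact modulo $Z$. Let $t_1,\dots,t_h$ represent the conjugacy classes in the stable class of such a $t$. The map $X\mapsto t\exp X$ identifies a neighborhood of $t$ in $\CA$ with a neighborhood of $0$ in the product of the center of $\Fg_t$ and the adjoint quotient of $\Fg_t^\der$. Inside it consider compact open sets
$$\Omega_r=\Omega'\times r\Omega'',\qquad r\in F^{\times2},\ |r|\le1,$$
where $\Omega''$ is a neighborhood of $0$ that is stable under these dilations. The set $\Omega'$ need not contain $0$.

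If the neighborhood is small enough, every stable quasi-character $\theta$ supported in $\Omega_1$ lies in $\CQ$ \cite[Propositions 5.6.1 and 5.7.1]{B1}. Explicitly, $X\mapsto\theta(t_i\exp X)$ is the quasi-character of a strongly cuspidal function $\varphi_i$ on $\Fg_{t_i}$ supported above $\Omega_1$. Then $\theta=\sum_i\theta_{f_i}$, where
\begin{equation}\label{lift}
f_i(x^{-1}t_i\exp(X)x)=C_i\varphi_i(X)
\end{equation}
for $x$ in a compact open piece of a section of $G\to G_{t_i}\backslash G$, and $f_i=0$ elsewhere. The $C_i$ are constants, and each $f_i$ is strongly cuspidal.

Suppose that $t$ is singular. We call $\theta$ \emph{thin of degree $k$} if it is stable, supported in $\Omega_1$, and given there near each $t_i$ by a combination of functions $\hat j(\mathcal O,X)$, where $\dim\mathcal O=2k$ and $\mathcal O$ is non-regular in every simple factor of $\Fg_{t_i}^\der$. Consider two conditions on a linear form $\ell$ on $\SD$.
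\begin{enumerate}
\item[(V1)] $\ell([\theta])=0$ for every $\theta\in\CQ$ supported in the regular elliptic set.
\item[(V2)] $\ell([\theta1_{\Omega_r}])\to0$ as $r\to0$, whenever $t$ is singular and elliptic, $\Omega_1$ lies in a small enough neighborhood of $t$, and $\theta$ is thin.
\end{enumerate}

\begin{prop}\label{criterion}
If $\ell$ vanishes on $\SD_{\mathrm{ind}}$ and satisfies (V1) and (V2), then $\ell=0$.
\end{prop}

\begin{proof}
The form $\Lambda(\theta)=\ell([\theta])=\ell(\theta_\el)$ is linear on $\CQ$. It kills every $\theta$ that vanishes on the regular elliptic set. We show by induction on $d$ that it kills every $\theta$ supported on classes whose centralizers have dimension at most $d$. When $d$ is the rank, this follows from (V1).

For the inductive step, consider the distribution $b\mapsto\Lambda(b\theta)$ on $\CA$. It is supported on elliptic points $t$ with $\dim G_t=d$. Near such a point it is therefore supported on the central directions. So it suffices to prove $\Lambda(\theta1_{\Omega_1})=0$ for every $\Omega_1$ in a small neighborhood on which the germ expansions of $\theta$ at the $t_i$ hold.

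Split $\theta1_{\Omega_1}$ according to the dimension of $\mathcal O$ in each $F$-simple factor. The pieces are stable, because the dilations of the factors preserve stability and separate the pieces. Suppose that a piece is regular in some factor. By stability it is invariant under the adjoint group of that factor, so in that variable it is a multiple of the sum of all the regular $\hat j(\mathcal O,\cdot)$. This sum is induced from a Borel subalgebra and vanishes on elliptic elements. Thus $\Lambda$ kills the piece. Every other piece $\theta'$ is thin. By induction, $\Lambda(\theta'1_{\Omega_r})$ is independent of $r$, so it is zero by (V2). Hence $\Lambda=0$.

Finally let $\Theta\in\SD_\el$. Choose $b\in C_c^\infty(\CA)$, supported in small neighborhoods of elliptic points, with $\int_Zb(za)dz=1$ for all elliptic $a$. Then $b\Theta\in\CQ$ and $(b\Theta)_\el=\Theta$. So $\ell(\Theta)=0$.
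\end{proof}

\begin{lem}\label{curves}
Let $T$ run over finitely many tori of $G$ that contain $Z$ and consist of singular elements, with $T/Z$ compact of dimension one. Suppose that for each $T$ there is a nontrivial algebraic character $\beta$ of $T/Z$ such that every weight of $T$ on $\Fg$ is $1$ or $\beta^{\pm1}$. If
$$|\ell(\Theta)|\ll\Theta^\sharp(1)+\sum_T\int_{T/Z}\Theta^\sharp(y)|\beta(y)-1|^{-1}dy\qquad(\Theta\in\SD),$$
then $\ell$ satisfies (V1) and (V2).
\end{lem}

\begin{proof}
Since $[\theta]=\theta^\zeta$ near these tori, $\ell([\theta])$ is bounded by a constant times
$$\int_Z\theta^\sharp(z)dz+\sum_T\int_T\theta^\sharp(y)|\beta(y)-1|^{-1}dy .$$
This gives (V1). If $\theta$ is thin, $(D^G)^{1/2}\theta$ is bounded and is homogeneous of degree at least $1$ on $\Fg_t^\der$. So at the class $y$ of $t\exp X$ we have $\theta^\sharp(y)\ll\max_\alpha|\alpha(X)|$, where $\alpha$ runs over the roots of $G_t$. This maximum is $0$ for $y\in Z$ and is at most $|\beta(y)-1|$ for $y\in T$. It is also $O(|r|)$ on $\Omega_r$. Dominated convergence gives (V2).
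\end{proof}

\section{The Rankin--Selberg model}\label{sec:RS}

From now on $G=G^+$. In Section \ref{sec:unfold} we also allow $E=F\times F$, as this is needed at the split places of a number field.

\subsection{Unfolding}\label{sec:unfold}
Realize $G$ as the similitude group of the skew-Hermitian extension to $E$ of a symplectic space over $F$ with basis $e_1,e_2,e_3,f_3,f_2,f_1$. Then $G$ contains $S_0=\GSp_6(F)$. The diagonal torus of $S_0$ has roots $\pm x_i\pm x_j$ and $\pm2x_i$ in $G$. For a short root $\alpha$, the root group $N_\alpha\simeq E$ is the product of $N_\alpha\cap S_0$ and its imaginary part $N_\alpha^-$. Let $N$ be the upper unipotent subgroup. Let $\psi_N$ be the generic character given by $\psi$ on $N^-_{x_1-x_2}$, $N^-_{x_2-x_3}$ and $N_{2x_3}$, and trivial on the short root groups of $S_0$.

Let $P\subset S_0$ be the stabilizer of the Lagrangian $Y=\langle e_1,e_2,f_3\rangle$, and put $\nu(g)=|\det(g|_Y)^2\lambda(g)^{-3}|$. Define
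$$I(s)=\Ind_P^{S_0}\nu^s,\qquad\CV_s=\ind_P^G\nu^s=\ind_{S_0}^GI(s),\qquad\CW=\ind_{F^\times N}^G\psi_N^{-1}.$$
The standard intertwining operator $M(s)\colon I(s)\to I(-s)$ induces a map $\CV_s\to\CV_{-s}$. Let $\pi$ be an irreducible generic representation of $G/F^\times$. For $W$ in its $\psi_N$-Whittaker model and $f_s\in I(s)$, the zeta integral is
$$\CZ(s,W,f_s)=\int_{F^\times(N\cap P)\backslash S_0}W(h)f_s(h)\,dh .$$
We use the following results of \cite{GR} and \cite[Sections 2--4]{Zh}; the variable $s$ of \cite{Zh} is twice ours. At every place the integral converges absolutely for large $\mathrm{Re}\,s$, continues meromorphically, and is not identically zero. The integral of a cusp form against the Eisenstein series of $S_0$ is the product of the local integrals. For unramified data, $\CZ=L(s+\half,\pi,\rho)/b(s)$, where $b(s)=\zeta_F(2s+2)\zeta_F(4s+2)$.

For $\varphi\in\CV_s$ and large $\mathrm{Re}\,s$, put $\CZ(s,W,\varphi)=\int_{F^\times(N\cap P)\backslash G}W\varphi$. This is a finite sum of zeta integrals, and every zeta integral arises in this way. The next proposition is the local form of the unfolding in \cite{GR,Zh}.

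\begin{prop}\label{unfold}
There is a family of $G$-embeddings $u_s\colon\CW\to\CV_s$, polynomial in $q^{\pm s}$, with the following properties.
\begin{enumerate}
\item For $s\in i\BR$, the map $u_s$ extends to a unitary isomorphism of the $L^2$-completions.
\item $\CZ(s,W,u_s\mathsf w)=\int_{F^\times N\backslash G}W\mathsf w$ for $\mathsf w\in\CW$ and large $\mathrm{Re}\,s$.
\item Let $\Fz$ be the center of a Bernstein block of $G/F^\times$. In this block, the cokernel of the family is killed by some $A(s)\in\Fz[q^{\pm s}]$ whose specialization at every point of $\mathrm{Spec}\,\Fz$ is a nonzero Laurent polynomial.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction in stages four times.

(a) Let $N_Y$ be the unipotent radical of the stabilizer of $Y\otimes E$. Take the Fourier transform along $N_Y/(N_Y\cap P)\simeq\wedge^2Y$. The group $P$ has two orbits on the dual space. Represent the nonzero orbit by the character supported on $N^-_{x_2-x_3}$. Its stabilizer $P_1$ consists of the elements of $P$ that preserve $Fe_1$ and have determinant $\lambda$ on $Y/Fe_1$. The submodule belonging to this orbit is induced from a character of $P_1N_Y$.

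(b) Take the Fourier transform along $N^-_{x_1-x_2}N^-_{x_1+x_3}\simeq F^2$. These two groups complete the unipotent radical of the stabilizer of $Ee_1$. Again $P_1$ has two orbits on the dual space. Represent the nonzero one by the character supported on $N^-_{x_1-x_2}$. The corresponding submodule is induced from a character of $F^\times T'N'$. Here $T'=\{\diag(a,a,a,1,1,1):a\in F^\times\}$, and $N'$ is obtained from $N$ by omitting $N^-_{x_2+x_3}$ and replacing $N_{2x_3}$ by $N_{-2x_3}$.

(c) The commutator, followed by the character on $N^-_{x_2-x_3}$, puts $N_{-2x_3}$ and $N^-_{x_2+x_3}$ in duality. A Fourier transform exchanges them. So we may replace $N'$ by the subgroup of $N$ obtained by omitting $N_{2x_3}$.

(d) Take the Fourier transform along $N_{2x_3}$. The group $T'$ acts simply transitively on its nontrivial characters. The submodule belonging to them is $\CW$.

This defines $u_s$. The Fourier transforms are unitary and the zero orbits have measure zero, which gives (1). For large $\mathrm{Re}\,s$, the composite of the four transforms sends $\varphi$ to the function $g\mapsto\int_{(N\cap P)\backslash N}\varphi(ng)\psi_N(n)dn$. Fubini's theorem gives (2).

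The cokernel has three graded pieces, coming from the zero orbits in (a), (b) and (d). They are parabolically induced from the stabilizers of $Y\otimes E$, of $Ee_1$, and of $\langle e_1,e_2,e_3\rangle\otimes E$. In each case a central element $z$ of the Levi subgroup acts on the inducing module by a scalar $cq^{js}$ with $j\ne0$. For a uniformizer $\varpi$, take in (a) the element that is $\varpi$ on $Y$ and $1$ on the opposite Lagrangian. In (b) take $\diag(\varpi,1,1,1,1,\varpi^{-1})$, and in (d) take $\diag(\varpi,\varpi,\varpi,1,1,1)$. The centers of the finitely many relevant blocks of the Levi subgroup are finite over $\Fz$. So $z$ satisfies a monic polynomial $p_z$ over $\Fz$, and $p_z(cq^{js})$ kills the graded piece. Let $A(s)$ be the product of these three elements.
\end{proof}

A nonzero block of $\CW$ is finitely generated and has endomorphism ring $\Fz$ \cite{BH}. Hence
\begin{equation}\label{AB}
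A(-s)M(s)u_s=u_{-s}B(s)\qquad\text{for some }B(s)\in\Fz\otimes\BC(q^s).
\end{equation}
Let $\Gamma(s,\pi)$ be the value of $B(s)/A(-s)$ at $\pi^\vee$. By (2) and (3), the zeta integrals are rational and
$$\CZ(-s,W,M(s)f_s)=\Gamma(s,\pi)\CZ(s,W,f_s).$$

\subsection{Comparison of $\gamma$-factors}
We return to the case where $E$ is a field. Since $\epsilon(\pi)$ does not depend on $\psi$, we may take $\psi$ to be a component of the global additive character used below.

\begin{prop}\label{compare}
There is a nonzero rational function $c(s)$ of $q^{-s}$ such that $\Gamma(s,\pi)=c(s)\gamma(s+\half,\pi)$ for all irreducible generic $\pi$ with central character $\zeta$.
\end{prop}

\begin{proof}
Choose a CM extension $\dot E/\dot F$ that is $E/F$ at $v_0$. Extend $\zeta$ to a character $\dot\zeta$ of the compact group $\dot E^\times\BA^\times\backslash\BA_{\dot E}^\times$. All representations below have central character $\dot\zeta$. Let $\Sigma$ be a finite set of finite places that contains $v_0$, the places where the data ramify, and a split place $v_1$.

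At a finite place put $R_v(s,\pi_v)=\Gamma(s,\pi_v)/\gamma(s+\half,\pi_v)$. This depends only on the cuspidal support. By \eqref{AB} and multiplicativity, it is a quotient of two Laurent polynomials in $q_v^s$ and the unramified twist of the cuspidal support. The denominator is a nonzero function of $s$ for each twist. Hence, for a given meromorphic function $C(s)$, the condition
\begin{equation}\label{product}
\prod_{v\in\Sigma}R_v(s,\pi_v)=C(s)
\end{equation}
is Zariski closed in the product of the Bernstein varieties.

For finite $v\notin\Sigma$, the operator $M(s)$ acts on the spherical vector by $a_v(s)/b_v(s)$, with $a_v$ a product of zeta factors. The unramified computation gives $R_v=a_v(s)/b_v(-s)$ for spherical $\pi_v$. By density, this holds on the whole Iwahori block.

Fix a generic integrable discrete series $\pi_\infty$ of $G(\dot F\otimes\BR)$. Fix $K_\infty$-finite data for which the Archimedean zeta integral is not identically zero, and define $R_\infty(s)$ by the same ratio for these data. Let $\dot\pi$ be a globally generic cuspidal representation with component $\pi_\infty$ and with Iwahori fixed vectors outside $\Sigma$. Compare the functional equation of the Eisenstein series with that of the Langlands--Shahidi $L$-function. We find that $\dot\pi_\Sigma$ satisfies \eqref{product} with
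$$C(s)=R_\infty(s)^{-1}b^\Sigma(-s)/a^\Sigma(s),$$
which is independent of $\dot\pi$.

We claim that \eqref{product} holds for every generic $\pi_\Sigma$ that is supercuspidal at $v_1$. Varying only $\pi_{v_0}$ then proves the proposition. By Zariski closedness it suffices to prove the following: if $z$ lies in the center of the block of $\pi_\Sigma$ and $z(\pi_\Sigma)\ne0$, then $z(\dot\pi_\Sigma)\ne0$ for some $\dot\pi$ as above.

We use a Poincar\'e series. Since $\pi_\Sigma$ is a quotient of $\ind_{ZN}^G(\dot\zeta\psi_N)$ over $\dot F_\Sigma$, there is $\mathsf w_\Sigma$ in the image of $z$ on this module with $\mathsf w_\Sigma(1)\ne0$. Let $\mathsf w_\infty$ be a $K_\infty$-finite Whittaker function of $\pi_\infty$ with $\mathsf w_\infty(1)\ne0$. It is integrable modulo $ZN$, being the integral over $N$ of a matrix coefficient against $\psi_N^{-1}$ \cite[Section 2.14]{B5}. At one further place $v_2$, let $\mathsf w_{v_2}$ be supported on $ZN\mathcal I$, where $\mathcal I$ is the standard Iwahori subgroup, and equal to $1$ on $\mathcal I$. At the remaining places do the same with the hyperspecial subgroup. The series
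$$\mathcal P(g)=\sum_{x\in Z(\dot F)N(\dot F)\backslash G(\dot F)}\mathsf w(xg)$$
converges absolutely and locally uniformly, because $\mathsf w$ is integrable and $\mathsf w_\infty$ generates an admissible module. It is a cusp form because of the place $v_1$.

In its Whittaker coefficient at $1$, the elements $x$ of the Borel subgroup contribute exactly $\mathsf w(1)$. Any other $x$ can contribute only if its flag is congruent to the standard flag modulo $v_2$, and this holds for only finitely many $v_2$. All the series are dominated by the one with the hyperspecial choice at $v_2$. So the coefficient tends to $\mathsf w(1)\ne0$ as $v_2$ varies. For suitable $v_2$, some irreducible component $\dot\pi$ of $\mathcal P$ is therefore globally generic. It has the required local components, and $z(\dot\pi_\Sigma)\ne0$.
\end{proof}

\subsection{The root number as an operator}\label{sec:operator}
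Put $S=ZS_0$, and extend $I(0)$ to a representation $I$ of $S$ on which $Z$ acts by $\zeta^{-1}$. Let $\CH$ be the representation of $G$ unitarily induced from $I$. As $Z/F^\times$ is compact, $u_0$ identifies $\CH$ with $L^2(ZN\backslash G,\zeta^{-1}\psi_N^{-1})$. From now on $\CW$ and $\CV_s$ denote their $\zeta^{-1}$-parts.

We recall the Whittaker--Plancherel formula (\cite[Section 6.3]{SV}, \cite[Section 2.14]{B5}):
\begin{equation}\label{Plancherel}
\CH\simeq\int^\oplus\bar\pi\,d\mu(\pi),\qquad\mathsf w\mapsto(\mathsf w_\pi).
\end{equation}
Here $\pi$ runs over the representations induced from generic discrete series, with central character $\zeta$, and $\mu$ is the Plancherel measure of the group. For every such $\pi$, the vectors $\mathsf w_\pi$ with $\mathsf w\in\CW$ span the generic constituent of $\bar\pi$. The functions $\pi\mapsto\langle\mathsf w_\pi,\mathsf w'_\pi\rangle$ are smooth. We write $\gamma(s,\pi)$ and $\epsilon(\pi)$ for the factors of the generic constituent.

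\begin{cor}\label{multiplier}
There is an $S$-endomorphism $M$ of $I$ that acts on \eqref{Plancherel} as multiplication by $\epsilon(\pi)$.
\end{cor}

\begin{proof}
Put $M^*(s)=c(s)^{-1}M(s)$. For all but countably many $s\in i\BR$, the element $A(-s)$ is nonzero at almost every point of the spectrum. For such $s$, Proposition \ref{compare} and \eqref{AB} give
$$\langle M^*(s)u_s\mathsf w,u_{-s}\mathsf w'\rangle=\int\gamma(s+\half,\pi)\langle\mathsf w_\pi,\mathsf w'_\pi\rangle\,d\mu(\pi).$$
The multiplier has absolute value $1$. So the rational family $M^*(s)$ is unitary at these points, and is therefore regular at $0$. Put $M=M^*(0)$, and let $s\to0$ using dominated convergence.
\end{proof}

\section{The trace formula}\label{sec:TF}

\subsection{The root number of an induced representation}
\begin{lem}\label{eps induced}
Let $\tau=\tau_1\boxtimes\tau_2$ be an irreducible generic tempered representation of $L_k$ on which $Z$ acts by $\zeta$. With $\mu$ as in (R1) and $\phi_4$ the parameter of $\tau_2|_{\RU_4}$,
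$$\eta(-1)\epsilon(\Ind_{Q_k}\tau)=\begin{cases}
\epsilon(\half,\phi_4\otimes\mu,\psi_E)&k=1,\\
\eta(-1)\epsilon(\half,\mathrm{As}(\tau_1)\otimes\tau_2|_{\GL_2(F)})&k=2,\\
1&k=3.\end{cases}$$
In particular, $\epsilon$ is constant in tempered families of unramified twists with central character $\zeta$.
\end{lem}

\begin{proof}
The weights of $\rho$ are the $3$-element subsets of $\{1,\dots,6\}$. A subset corresponds to the cocharacter with entries $a$ on that subset, $1$ elsewhere, and similitude factor $a$. The Galois group acts trivially on the weight spaces of the eight subsets that contain no pair $\{i,7-i\}$. It permutes the other twelve in pairs.

Grade the subsets by the number of elements $\le k$ minus the number of elements $\ge7-k$. Then $\rho|_{{}^LL_k}=\rho_+\oplus\rho_0\oplus\rho_+^\vee$. For $k=1,2,3$, the part $\rho_+$ contains $k$ permuted pairs. The sum of its weights, evaluated at $-1$, is $\diag(1,-1_4,1)$, $-1_6$, $-1_6$ respectively. Let $\omega_2$ be the central character of $\tau_2$. As $\zeta(-1)=1$, formula \eqref{hyp} shows that $\rho_+\oplus\rho_+^\vee$ contributes $\eta(-1)\omega_2(-1)$, $1$, $\eta(-1)$ respectively.

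For $k=3$ we have $\rho_0=0$. For $k=2$, $\rho_0$ is the twisted triple product, whose Langlands--Shahidi factor is the Artin factor \cite{HL}. For $k=1$, $\rho_0$ gives the standard factor of $\RU_4\times\GL_1(E)$, which is the Artin factor of $\Ind_E^F(\phi_4\otimes\mu)$ \cite{KKS}. The fourth power of the Langlands constant is $1$, so its central value is
$$\epsilon(\half,\phi_4\otimes\mu,\psi\circ\tr_{E/F})=\omega_2(-1)\epsilon(\half,\phi_4\otimes\mu,\psi_E).$$
Here we used that the two additive characters differ by an element of trace zero, on which $\det(\phi_4\otimes\mu)$ takes the value $\omega_2(-1)$. This proves the formula.

The formula is unchanged by unramified twists of $L_k/Z$. The unramified characters of a smaller Levi subgroup modulo $Z$ are generated by those of the maximal Levi subgroups containing it. The last assertion follows.
\end{proof}

\subsection{The distribution $J(f)$}
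Define linear forms $w$ and $e$ on tempered virtual characters as follows. For irreducible generic $\pi$ put $w(\pi)=1$ and $e(\pi)=\epsilon(\pi)$. For other irreducible $\pi$ put $w(\pi)=e(\pi)=0$. Let $\Theta_M=\tr(M\circ I(\cdot))$. It is a linear combination of the characters of the constituents of the unitary representation $I$. For strongly cuspidal $f\in C_c^\infty(G)$, define
$$J(f)=\int_{S\backslash G}\Big(\int_Sf(x^{-1}hx)\Theta_M(h)\,dh\Big)dx .$$

\begin{thm}\label{TF}
The outer integral converges absolutely. For suitably normalized measures, $J(f)=e([\theta_f])$ whenever $\theta_f$ is stable.
\end{thm}

The proof is given in Section \ref{sec:spectral}.

\subsection{The geometric side}
\begin{lem}\label{unstable}
The sum of $\Theta_M$ over the conjugacy classes in a regular elliptic stable class of $S$ is zero.
\end{lem}

\begin{proof}
It suffices to prove this on $S_0$, for each constituent of $I(0)$. On the elliptic set, the Aubert involution \cite{Au} changes an irreducible character only by a sign. So we may instead consider the constituents of the representation induced from the Steinberg representation of the Levi factor of $P$.

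These form a tempered packet of $\GSp_6$ above the parameter $1\oplus S_3\oplus S_3$ of $\mathrm{Sp}_6$, where $S_3$ is the three-dimensional representation of $\mathrm{SL}_2(\BC)$. The component group has order two. It is generated by the element that is $-1$ on $1\oplus S_3$, a summand of trivial determinant. By \cite[Theorem 4.6]{Xu2}, the packet has two members $T^\pm$, and $\theta_{T^+}-\theta_{T^-}$ is the transfer of a stable character of the split elliptic endoscopic group $\mathrm G(\mathrm{SO}_4\times\mathrm{Sp}_2)$. On a regular elliptic stable class the transfer factors vary by nontrivial characters, so this difference has sum zero. The induced character $\theta_{T^+}+\theta_{T^-}$ vanishes on the elliptic set. The lemma follows.
\end{proof}

\begin{prop}\label{eV}
The linear form $e$ satisfies (V1) and (V2).
\end{prop}

\begin{proof}
In (V1) we may take $\theta=\theta_f$ with $f$ supported in the regular elliptic set. Then $\theta$ is the orbital integral of $f$, and the double integral $J(f)$ converges absolutely. By the Weyl integration formula, $J(f)$ is a constant times the integral of $D^S\Theta_M\theta$ over the elliptic conjugacy classes of $S$. Since $\theta$ is stable, this is zero by Lemma \ref{unstable}.

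For (V2), let $\theta$ be thin of degree $k$ at $t$. Write $X=X'+X''$ with $X'$ central and $X''$ in the derived algebra. Define $f_{i,r}$ by \eqref{lift}, with $\varphi_i$ replaced by $\varphi_{i,r}(X)=\varphi_i(X'+r^{-1}X'')$. Then $\theta1_{\Omega_r}=|r|^{-k}\sum_i\theta_{f_{i,r}}$. By Theorem \ref{TF}, it suffices to show that $J(f_{i,r})=O(|r|^{k+1})$.

The map between the adjoint quotients of $S$ and $G$ is finite. So for small $\Omega_1$, the elements of $S$ above $\Omega_1$ lie in small invariant neighborhoods of finitely many semisimple $y\in S$, each stably conjugate to $t$ in $G$. Over an algebraic closure, the pair $(\Fg_y^\der,\Fs_y^\der)$ is a product of the pairs in the table below. The first two rows come from two eigenspaces of $y$ that are dual under the symplectic form. The others come from a nondegenerate eigenspace. The center of $\Fs_y$ acts by scalars on the eigenspaces, so it is central in $\Fg_y$.
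\[
\begin{array}{c|c|c|c}
\text{factor of }\Fg_y^\der&\text{factor of }\Fs_y^\der&\text{contribution to }k&\text{contribution to }d\\ \hline
\mathfrak{sl}_2\times\mathfrak{sl}_2&\mathfrak{sl}_2&0&\ge2\\
\mathfrak{sl}_3\times\mathfrak{sl}_3&\mathfrak{sl}_3&\le4&\ge5\\
\mathfrak{sl}_2&\mathfrak{sp}_2&0&\ge2\\
\mathfrak{sl}_4&\mathfrak{sp}_4&\le5&\ge6\\
\mathfrak{sl}_6&\mathfrak{sp}_6&\le14&\ge15
\end{array}
\]
The third column holds because $\theta$ is thin. We now define $d$ and prove the last column.

Fix $x\in G$ and apply semisimple descent on $S$ to the inner integral of $J(f_{i,r})$. It becomes a sum over $y$ of integrals, over compact subsets of $S_y\backslash S$ independent of $r$, of expressions
$$\sum_{\mathcal O}c_{\Theta_M,\mathcal O}(y)\int_{\Fs_y}\varphi_{i,r}(gXg^{-1})\hat j(\mathcal O,X)\,dX .$$
Here $g$ conjugates $y$ to $t_i$ and does not depend on $r$. The term of $\mathcal O$ is $|r|^d$ times its value at $r=1$, where $d=\dim\Fs_y^\der-\half\dim\mathcal O$. So the inner integral is a finite sum $\sum_d|r|^dA_d(x)$. This sum is integrable on $S\backslash G$ for every $r$. By the Vandermonde determinant each $A_d$ is integrable, and $J(f_{i,r})=\sum_d|r|^d\int A_d$.

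Each factor contributes to $d$ at least the dimension of its Borel subalgebra. This gives the first four rows. In the last row $y$ is central, and we need $\dim\mathcal O\le12$ for the orbits in the expansion of $\Theta_M$ at $1$. Let $\alpha_r$ be the dilate by $r$ of a test function near $0$ in $\mathfrak{sp}_6$, transported to the group. Its $L^1$-norm is $O(|r|^{21})$. The rank of $I(\alpha_r)$ is $O(|r|^{-6})$, since $P\backslash S_0$ has dimension $6$. So $\Theta_M(\alpha_r)=O(|r|^{15})$, which proves the last row. In all cases $d>k$.
\end{proof}

\section{The proof of the main theorems}\label{sec:proofs}

\subsection{The proof of Theorem \ref{stable}}
We apply Proposition \ref{criterion} to $\ell=2m-w-\eta(-1)e$. Rodier's formula \cite{Ro} gives $w(\Theta)=c_\Theta(1)$. So $m$ and $w$ satisfy (V1) and (V2) by \eqref{sharp}, \eqref{mbound} and Lemma \ref{curves}. The form $e$ satisfies them by Proposition \ref{eV}.

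It remains to show that $\ell$ kills the character induced from a stable tempered virtual character of $L_k$. For $k=2,3$, every irreducible tempered $\tau$ is generic, and $\ell(\Ind\tau)=0$ by (R2), (R3) and Lemma \ref{eps induced}. For $k=1$, we may assume that the stable character is $\tau_1\boxtimes\Theta$. The restriction of $\Theta$ to $\RU_4^+$ is stable, so it has the form $\sum a_{\phi_4}\Theta^+_{\phi_4}$. Put $\epsilon_{\phi_4}=\epsilon(\half,\phi_4\otimes\mu,\psi_E)$. Each packet of $\RU_4^+$ has one generic member for a fixed Whittaker datum. By (R1) and Lemma \ref{eps induced}, the values on the induced character are
$$m=\sum a_{\phi_4}\frac{1+\epsilon_{\phi_4}}2,\qquad w=\sum a_{\phi_4},\qquad\eta(-1)e=\sum a_{\phi_4}\epsilon_{\phi_4}.$$
So $\ell$ vanishes on $\SD_{\mathrm{ind}}$, and therefore $\ell=0$.\qed

\subsection{Tempered packets}
Let $\Pi$ be tempered with parameter $\phi$. By \cite[Theorem 1.1]{WZ1}, each of $\Pi$ and $\Pi\otimes\eta_\lambda$ has one distinguished member, of multiplicity $1$. Let $\vartheta_1$ and $\vartheta_2$ be the corresponding characters of $A_\phi^+$. Theorem \ref{stable}, applied to $\Theta^+$, gives $\vartheta_1(-1)=\eta(-1)\epsilon(\Pi)$. As $\vartheta_1$ is a character, the equality $\vartheta_1=\vartheta_\Pi$ follows from the next proposition.

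\begin{prop}
If $\dim\phi_\iota^-=4$, then $\vartheta_1(\iota)=\vartheta_2(\iota)=\kappa(\iota)$.
\end{prop}

\begin{proof}
All three numbers are signs, so it suffices to prove that $\vartheta_1(\iota)+\vartheta_2(\iota)=2\kappa(\iota)$. We apply Proposition \ref{criterion} to $\RU_4^+\times\RU_2^+$. Its space $\SD$ has the basis $\Theta^+_{\phi'}\boxtimes\Theta^+_{\phi''}$, where $\det\phi'\det\phi''=\zeta^2$. Take $\phi=\phi'\oplus\phi''$ and $\iota=(-1,1)$, and define linear forms on this basis by
$$\ell_1=\sum_{\vartheta\in\widehat{A_\phi}}\vartheta(\iota)\,m(\pi(\phi,\vartheta)),\qquad\ell_2=\kappa(\iota).$$
By \eqref{res}, $\ell_1=\vartheta_1(\iota)+\vartheta_2(\iota)$ for any packet $\Pi$ with parameter $\phi$ and central character $\zeta$. We must show that $\ell_1=2\ell_2$.

By the endoscopic character identities, $\ell_1(\Theta)$ is a signed sum of the multiplicities of the transfers of $\Theta$ to $\RU_6^\pm$. The transfer factors, without the discriminant term, have absolute value $1$. An element $t$ of a torus in \eqref{mbound} has eigenvalues $(a,a,a,b,b,b)$. Its preimages in $\RU_4\times\RU_2$ have eigenvalues $(a,a,b,b;a,b)$, $(a,a,a,b;b,b)$ or $(a,b,b,b;a,a)$. They lie on finitely many tori of the kind in Lemma \ref{curves}, with $\beta=a/b$. So \eqref{mbound} shows that $\ell_1$ satisfies the hypothesis of that lemma.

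By the Gan--Gross--Prasad theorem recalled in (R1), $(1+\kappa(\iota))/2$ is the Bessel multiplicity of $\Theta^+_{\phi'}\boxtimes\omega''\chi^{-1}$, where $\omega''$ is the central character of $\Pi^+_{\phi''}$. Put $x_b=\diag(1,1,1,b)\in\RU_4^+$ in an orthogonal basis, for $b\in E^1$. The multiplicity formula of \cite{B2} expresses this Bessel multiplicity as
$$c_{\Theta^+_{\phi'}}(1)+\lim_{s\to0^+}\int_{E^1}D^{\RU_4}(x_b)^{1/2}c_{\Theta^+_{\phi'}}(x_b)\,\omega''(b)\chi(b)^{-1}|1-b|_E^{s-1/2}\,db$$
for a suitable Haar measure. Now $\omega''(b)=c_{\Theta^+_{\phi''}}(b1_2)$, and each basis vector has regular germ $1$ at the identity. So $\ell_2$ also satisfies the hypothesis of Lemma \ref{curves}, with the torus of elements $(a,a,a,b;b,b)$.

It remains to treat induced basis vectors. Write $\tau^*$ for the conjugate dual of $\tau$. We use the identity $\epsilon(\half,\tau\oplus\tau^*,\psi_E)=1$ of \cite[Section 5]{GGP}.

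\textbf{Case 1:} $\phi'=\tau\oplus\tau^*$ with $\dim\tau=2$. Then $\iota$ is trivial in $A_\phi$ and $\kappa(\iota)=1$.

\textbf{Case 2:} $\phi''=\tau\oplus\tau^*$ with $\dim\tau=1$. Take $\Pi$ to be induced from $L_1$. By (R1), $\vartheta_i(\iota)=\epsilon(\half,\phi'\otimes\tau\tau^*\zeta^{-1},\psi_E)=\kappa(\iota)$.

\textbf{Case 3:} $\phi'=\tau\oplus\phi_0\oplus\tau^*$ with $\dim\tau=1$. In the same way, $\vartheta_i(\iota)=\epsilon(\half,\phi_0\otimes\tau\tau^*\zeta^{-1},\psi_E)$. On the other hand, $\kappa(\iota)=\epsilon(\half,\phi_0\otimes\det\phi''\zeta^{-1},\psi_E)$. Since $\tau\tau^*\det\phi_0\det\phi''=\zeta^2$, these two-dimensional conjugate-symplectic representations are dual, and hence Galois conjugate. Conjugation replaces $\psi_E$ by $\psi_E^{-1}$, and their determinants are trivial on $F^\times$. So the two root numbers agree.
\end{proof}

\subsection{Generic packets}
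The following proposition is proved in Appendix \ref{sec:appendix}.

\begin{prop}\label{deform}
For every member $\Ind_Q(\tau\otimes\delta)$ of a generic Vogan packet of $\GU_6$, we have $m(\Ind_Q(\tau\otimes\delta))=m(\Ind_Q\tau)$.
\end{prop}

Let $\Pi$ be generic, and let $\phi^t$ be the parameter of $\Pi^t$. By the proposition and the tempered case, $\Pi$ has one distinguished member, of multiplicity $1$. By compatibility of the correspondence with induction, its character is the pullback of $\vartheta_{\Pi^t}$ under $A_\phi^+\to A_{\phi^t}^+$. Removing the real exponents from $\phi$ does not change $\det\phi_\iota^+$, and it changes $\phi_\iota^-$ only in summands of the form $\tau\oplus\tau^*$. So it does not change $\kappa(\iota)$, and the pullback is $\vartheta_\Pi$. This proves Theorem \ref{main GU}.

The restriction of $\pi\in\Pi$ to $\RU_6$ has $[A_\phi:A_\phi^+]$ constituents. They are conjugate under $H_0$, so they have the same multiplicity. Theorem \ref{main U} now follows from \eqref{res} and Theorem \ref{main GU}.\qed

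\section{The proof of the spectral side of the trace formula}\label{sec:spectral}

We prove Theorem \ref{TF}. In this section integrals and log-norms are taken on $\bar G=G/F^\times$, and $R$ denotes right translation. We replace $f$ by $\int_Zf(z\,\cdot)\zeta(z)^{-1}dz$. This function is compactly supported and strongly cuspidal on $\bar G$, and its quasi-character is $\theta_f^\zeta$. Let it be bi-invariant under the compact open subgroup $K_0$. Put $f^y(g)=f(ygy^{-1})$.

\subsection{Some estimates}
\begin{lem}\label{Schwartz}
For $\varphi,\varphi'\in\CV_0$, the function $\Psi(g)=\langle R(g)|\varphi|,|\varphi'|\rangle$ is a Harish-Chandra Schwartz function on $\bar G$.
\end{lem}

\begin{proof}
Use logarithmic coordinates $x_1\ge x_2\ge x_3\ge0$ on the positive chamber of $S_0/F^\times$. The half sums of positive roots of $G$ and $S_0$ are $(5,3,1)$ and $(3,2,1)$. The dominant exponent of the spherical function $\Xi_I$ of $I(0)$ is $(1,1,0)$. Up to a polynomial factor, the integral of $\Xi^G\Xi_I$ over a Cartan double coset of $S_0$ is therefore bounded by the exponential of the linear form
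$$2(3,2,1)-(5,3,1)-\big((3,2,1)-(1,1,0)\big)=(-1,0,0).$$
Hence $\int_{S_0/F^\times}\Xi^G\Xi_I\sigma^d<\infty$ for all $d$. The functions $|\varphi|$ and $|\varphi'|$ are compactly supported modulo $S_0$, and every coefficient of $I(0)$ is $O(\Xi_I)$. Unfolding the inner product gives $\int_{\bar G}\Psi\,\Xi^G\sigma^d<\infty$. Finally, $\Psi$ is nonnegative and bi-invariant under some compact open $K$, and $\mathrm{vol}(KgK)\gg\Xi^G(g)^{-2}$. So $\Psi\ll\Xi^G\sigma^{-d}$ for all $d$.
\end{proof}

\begin{lem}\label{support}
Let $K$ be a compact open subgroup of volume one for the measure $dk$, and put $F_y(g)=\int_Kf^y(gk)dk$. If $F_y(g)\ne0$, then $\sigma(y)\ll\sigma(g)$.
\end{lem}

\begin{proof}
Use the Cartan decomposition, shrink $K$, and replace $f$ by one of finitely many conjugates. We may then assume that $y$ lies in the positive chamber of a maximal split torus. Some simple root $\alpha$ has $1+\log|\alpha(y)|\gg\sigma(y)$. Let $Q=LU_Q$ be the corresponding maximal parabolic subgroup, the stabilizer of a subspace $Y_Q$.

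Suppose that $\sigma(y)\ge C\sigma(g)$ with $C$ large, and that $x=ygky^{-1}$ lies in the support of $f$ for some $k\in K$. Conjugation by $y$ contracts the block $\Hom(Y_Q,V/Y_Q)$ by at least $|\alpha(y)|$. So this block of $x$ is arbitrarily small when $C$ is large. Hence $x\in K_0x'$ with $x'$ in a fixed compact subset of $Q/F^\times$. For large $C$, the group $y(K\cap U_Q)y^{-1}$ contains the support of $u\mapsto f(x'u)$ on $U_Q$. Thus $\int_{K\cap U_Q}f^y(gku)du$ is a multiple of $\int_{U_Q}f(x'u)du$, which is zero. It follows that $F_y(g)=0$.
\end{proof}

Let $\varphi\in\CV_0$ be $K$-invariant. Let $\varphi'=R(\alpha)\varphi''$, with $\varphi''\in\CV_0$ and $\alpha$ a Schwartz function. Since $|\varphi'|\le R(|\alpha|)|\varphi''|$, Lemma \ref{Schwartz} gives $\langle R(g)|\varphi|,|\varphi'|\rangle\ll\Xi(g)\sigma(g)^{-d}$ for all $d$. By Lemma \ref{support} and the doubling formula for $\Xi$,
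$$\langle|R(f^y)\varphi|,|\varphi'|\rangle\ll\sigma(y)^{-d}\int|F_y(g)|\Xi(g)dg\ll\sigma(y)^{-d}\int|f(g)|\Xi(y^{-1}gy)dg\ll\Xi(y)^2\sigma(y)^{-d}.$$
Therefore
\begin{equation}\label{Fubini}
\int_{\bar G}\langle|R(f^y)\varphi|,|\varphi'|\rangle\,dy<\infty .
\end{equation}

\subsection{The spectral expansion}
The components of the spectrum in \eqref{Plancherel} that have $K_0$-fixed vectors form a compact set. Choose finitely many $\mathsf w_j\in\CW$ such that $b(\pi)=\sum_j\|\mathsf w_{j,\pi}\|^2$ is positive on it. Put $\varphi_j=u_0\mathsf w_j$. Let $\varphi_j'$ be obtained from $\varphi_j$ by the multiplier that is $1/b$ on these components and $0$ on the others. By the Plancherel theorem for the Schwartz space, $\varphi'_j=R(\alpha)\varphi_j$ for a Schwartz function $\alpha$. By \eqref{Plancherel} and the Plancherel formula of $\bar G$,
\begin{equation}\label{frame}
\sum_j\int_{\bar G}\langle v,R(y)\varphi_j'\rangle\langle R(y)\varphi_j,v'\rangle\,dy=\langle v,v'\rangle\qquad(v,v'\in\CV_0^{K_0}).
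\end{equation}

Choose an orthonormal basis $(v_i)$ of $\CH^{K_0}$ whose members are supported on distinct single double cosets in $ZP\backslash G/K_0$. By \eqref{frame},
$$\langle R(f)Mv_i,v_i\rangle=\sum_j\int_{\bar G}\langle v_i,R(y)\varphi_j'\rangle\langle R(f)R(y)M\varphi_j,v_i\rangle\,dy .$$
The vector $R(f)R(y)M\varphi_j$ is $K_0$-invariant, so it is a multiple of $v_i$ on the support of $v_i$. Hence the sum over $i$ of the absolute values of the integrand is at most $\langle|R(f^y)M\varphi_j|,|\varphi_j'|\rangle$. Since $M\varphi_j\in\CV_0$, the estimate \eqref{Fubini} allows us to sum over $i$ under the integral. We obtain, with absolute convergence on the left,
\begin{equation}\label{trace}
\sum_i\langle R(f)Mv_i,v_i\rangle=\int_{\bar G}\int_{\bar G}f(ygy^{-1})\Phi(g)\,dg\,dy,\qquad\Phi(g)=\sum_j\langle R(g)M\varphi_j,\varphi_j'\rangle .
\end{equation}

The operator $R(f)M$ has the operator-valued kernel $\int_{S/Z}f(x^{-1}hx')M I(h)dh$ on $S\backslash G$. Each double coset $SxK_0$ carries finitely many $v_i$, and their contribution is the integral over $S\backslash SxK_0$ of the trace of this kernel on the diagonal. So the outer integral of $J(f)$ converges absolutely, and $J(f)$ is the left side of \eqref{trace}.

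The function $\Phi$ is Schwartz by Lemma \ref{Schwartz}. By Arthur's local trace formula, in the form of \cite[Theorem 5.5.1]{B1}, the right side of \eqref{trace} is $\int\theta_f^\zeta\,\Phi$. By Corollary \ref{multiplier} and \eqref{Plancherel}, the Fourier transform of $\Phi$ at a point $\pi$ of the chosen components is supported on the generic constituent and has trace $\epsilon(\pi)$. It vanishes on the non-generic components. These statements hold almost everywhere at first, and then everywhere, because $\epsilon$ is constant on components by Lemma \ref{eps induced}. Thus $\tr\pi(\Phi)=e(\pi)$ for every irreducible constituent $\pi$ of a tempered family with $K_0$-fixed vectors. Only such families occur in the expansion \eqref{expansion} of $\theta_f^\zeta$. Since $e$ is constant in families, $\int\theta_f^\zeta\,\Phi=e([\theta_f])$. This proves Theorem \ref{TF}.\qed

\appendix
\section{The proof of Proposition \ref{deform}}\label{sec:appendix}

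Here the group is $G^+$ or $G^-$, and we may assume that the packet is not tempered. By induction in stages, its member is $\pi=\Ind_{Q_k}(\tau_1\boxtimes\tau_2)$, where the central character of $\tau_1$ has absolute value $|\cdot|_E^s$ with $s>0$, and $\tau_2\otimes|\lambda|^s$ is tempered. Since $\pi$ is irreducible, $\tau_1$ is an irreducible standard module of $\GL_k(E)$. Hence $\tau_1$ is generic.

\subsection{The non-open orbits}
We first show that $m(\pi)=m(\tau_1\boxtimes\tau_2)$. Filter $\pi$ by the finitely many $H$-orbits on the isotropic subspaces $Y\subset V$ of dimension $k$. It suffices to show that the piece of each non-open orbit has no $(H,\omega\otimes\xi)$-homology. Let $Q_Y$ and $H_Y$ be the stabilizers of $Y$. By Shapiro's lemma, this homology is that of $H_Y$ with coefficients in
\begin{equation}\label{coeff}
(\tau_1\boxtimes\tau_2)\otimes\delta_{Q_Y}^{1/2}\delta_{H_Y}^{-1}(\omega\otimes\xi)^{-1},
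\end{equation}
where $\delta_{H_Y}=|\det\mathrm{Ad}|$ on the Lie algebra of $H_Y$.

By the Bruhat decomposition we may take $Y=Y_1\oplus Y_0\oplus Y_{-1}$ with $Y_i\subset V_i\simeq V_0$. The character $\xi$ is given by pairing with a nilpotent element that maps $V_1\to V_0\to V_{-1}$ by nonzero scalars. It is trivial on the intersection of $U$ with the unipotent radical of $Q_Y$ exactly when this element preserves $Y$, that is, when $Y_1\subset Y_0\subset Y_{-1}$. Otherwise the homology vanishes, since coinvariants under unipotent groups are exact.

Isotropy means that $Y_0$ is isotropic and $Y_1\perp Y_{-1}$. Apart from the open orbit, only one orbit remains, and only for $G^+$. For it, the last $k$ of the spaces $Y_1,Y_0,Y_{-1}$ are equal to one isotropic line $l\subset V_0$, and the others are zero.

For $a\in F^\times$, let $t_a\in H_0$ act by $a$ on $l$ and by $1$ on a complementary isotropic line. The eigenvalues $a$ and $a^{-1}$ of $\mathrm{Ad}(t_a)$ on $\Fh$ each have multiplicity $4$. The first eigenspace stabilizes $Y$, and no nonzero element of the second does. So $\delta_{H_Y}(t_a)=|a|^4$. The unipotent group belonging to the first eigenspace lies in the kernel of $\omega\otimes\xi$. It acts trivially on $Y$ and maps onto the unipotent radical $N_0$ of a Siegel parabolic subgroup of $\GU(Y^\perp/Y)$. We have $\delta_{Q_Y}^{1/2}(t_a)\delta_{N_0}^{1/2}(t_a)=|a|^{9/2}$.

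By Casselman's criterion, the eigenvalues of $t_a$ on the normalized $N_0$-Jacquet module of $\tau_1\boxtimes\tau_2$ have absolute values $|a|^{s+c}$ with $c\ge0$. On the coinvariants of \eqref{coeff} under the unipotent radical of $H_Y$, they therefore have absolute values $|a|^{s+c+1/2}$. For $|a|\neq1$ none of them is $1$. The reductive quotient of $H_Y$ is a torus, so the homology vanishes.

\subsection{The open orbit}
It remains to see that $m(\tau_1\boxtimes\tau_2)$ does not change when the real exponents are removed.

For $k=1$ this is clear from (R1).

For $k=2$ we use (R2). A twist by an unramified character of $L_2/Z$ is trivial on $H_0$. So the only case to consider is a principal series $\tau_1=\chi_1\times\chi_2$. Let $\phi_2$ be the parameter of $\tau_2|_{B^\times}$. The twisted triple product is the sum of
$$\chi_1|_{F^\times}\otimes\phi_2,\qquad\chi_2|_{F^\times}\otimes\phi_2,\qquad\Ind_E^F(\chi_1\chi_2^c)\otimes\phi_2,$$
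where $\chi_2^c$ is the Galois conjugate of $\chi_2$. The first two summands are dual, so they contribute the value of a determinant at $-1$. The third does not depend on the exponents. So the root number, and with it the multiplicity, is unchanged.

For $k=3$ we must show that $m(\pi)=1$. By \cite{GMZ} we have $m(\pi)\le1$. The open orbit is that of $Y=l\oplus V_{-1}$. In a suitable basis of $Y$, the group $H_Y$ acts through the scalars, the matrices $\diag(a,a,1)$ with $a\in F^\times$, and the upper unipotent matrices whose $(2,3)$-entry lies in a fixed $F$-line of $E$. On these unipotent matrices, $\xi$ is a nontrivial character of the $(1,2)$-entry. Extend it to a generic character, and consider on the Whittaker model of $\tau_1$ the integrals
$$\int_{F^\times}W(\diag(a,a,1))\chi'(a)|a|^z\,d^\times a$$
for a character $\chi'$ of $F^\times$. By the theory of the Kirillov model, they are rational in $q^{-z}$ with a common denominator, and they are not all zero. For suitable $\chi'$, their leading term at $z=0$ is a nonzero linear form with the required equivariance. So $m(\pi)=m(\tau_1\boxtimes\tau_2)\ge1$.\qed

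\end{document}
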